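\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Examples}[Theorem]{Examples}

\newcommand{\cC}{\mathbb{C}}
\newcommand{\cQ}{\mathbb{Q}}
\newcommand{\cZ}{\mathbb{Z}}
\newcommand{\PSL}{\mathrm{PSL}(2,\cC)}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\Merom}{\mathcal{M}}
\newcommand{\Graph}{\mathcal{T}}
\newcommand{\NF}{\mathrm{NF}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\te}{\boldsymbol{e}}
\newcommand{\tl}{\boldsymbol{l}}
\newcommand{\tp}{\boldsymbol{p}}
\newcommand{\ts}{\boldsymbol{s}}
\newcommand{\tr}{\boldsymbol{t}}
\newcommand{\tw}{\boldsymbol{w}}
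\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{$\PSL$, the exponential and a short proof\\ of the normal form theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Panazzolo's theorem on the germs
generated by M\"obius maps and the exponential: every such germ has a normal
form, and no nontrivial tame normal form defines the identity. The original
proof quotes Cohen's theorem on translations and rational powers, which
occupies a paper of some seventy pages. Here that theorem is proved as well, in
two pages, by a descent on automorphisms of function fields. We also show by
example that the word ``injective'' in the original statement must be read as
``with trivial kernel'', and we prove uniqueness results for pairs of tame
normal forms.
\end{abstract}

\tableofcontents

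\section{Introduction}

\subsection{Normal forms}

The germs of holomorphic diffeomorphisms between points of
$\mathbb{P}^1(\cC)$ form a groupoid. A product $gf$ means that $f$ is applied
first, and is defined when the target of $f$ is the source of $g$. Let $\Gr$ be
the subgroupoid generated by the germs of M\"obius maps and of the exponential.
As in Panazzolo's paper \cite{Pan}, the symbols
\begin{gather*}
\te: z\mapsto \exp z,\qquad \tl: z\mapsto \log z,\\
\tr_a: z\mapsto z+a,\qquad \ts_\alpha: z\mapsto \alpha z,\qquad
\tw: z\mapsto 1/z
\end{gather*}
stand for germs at any point where they are defined, and $\id$ stands for an
identity germ. The germ $\tl$ is the holomorphic branch whose value at the
source has imaginary part in $(-\pi,\pi]$. Thus $\tl^{-1}=\te$, and
$\te^{-1}=\tr_a\tl$ for some $a\in 2\pi i\cZ$.

The exponential intertwines the two subgroups
\[
H_0=\{z\mapsto \pm z+a\},\qquad H_1=\{z\mapsto \alpha z^{\pm1}\}
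\]
of $\PSL$. Put $\Omega=\{\alpha\in\cC^*:-\pi/2<\arg\alpha\le\pi/2\}$. We use
the same representatives of the right cosets of $H_0$ and $H_1$ as \cite{Pan}:
\begin{align*}
T_0&=\{\ts_\rho:\rho\in\Omega\}\cup
     \{\ts_\rho\tw\tr_b:\rho\in\Omega,\ b\in\cC\},\\
T_1&=\{\tr_b:b\in\cC\}\cup
     \{\tr_a\tw\tr_b:a\in\Omega,\ b\ne0,-1/a\}\cup\{\tr_c\tw:c\ne0\}.
\end{align*}

By a \emph{path} we mean a composable sequence
\[
g=[g_0,h_1,g_1,\dots,h_n,g_n],\qquad n\ge0,
\]
in which the $g_i$ are M\"obius germs and $h_i\in\{\te,\tl\}$. It
\emph{defines} the germ $\varphi(g)=g_0h_1g_1\cdots h_ng_n\in\Gr$. Brackets
and identity germs are often omitted.

\begin{Definition}
A path is \emph{reduced} if it has no subpath $[\te,\theta,\tl]$ with
$\theta\in H_0$ and no subpath $[\tl,\theta,\te]$ with $\theta\in H_1$. A
reduced path is a \emph{normal form} if $g_i\in T_0$ whenever $h_i=\te$, and
$g_i\in T_1$ whenever $h_i=\tl$. The set of normal forms is written $\NF$.
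\end{Definition}

A \emph{power} in a reduced path is a subpath $[\te,\theta,\tl]$ with
$\theta(z)=\alpha z+\beta$ affine. It defines a branch of $cz^\alpha$, and its
\emph{exponent} $\alpha$ differs from $\pm1$. The powers in a normal form are
exactly the subpaths $\tp_\alpha=\te\,\ts_\alpha\tl$, and there
$\alpha\in\Omega$. Two powers never overlap. Hence a reduced path has a unique
\emph{algebro-transcendental decomposition}
\begin{equation}\label{eq-dec}
g=a_0\,\gamma_1\,a_1\cdots\gamma_m\,a_m ,
\end{equation}
in which the $\gamma_i$ are the powers with exponent outside $\cQ$, together
with the letters $\te$ and $\tl$ that belong to no power. Accordingly,
$\gamma_i$ is of \emph{kind} $\tp$, $\te$ or $\tl$. The number $m$ is the
\emph{height} of $g$. Each $a_i$ is an \emph{algebraic path}
\begin{equation}\label{eq-alg}
a=\theta_0\,P_1\,\theta_1\cdots P_k\,\theta_k,\qquad k\ge0,
\end{equation}
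made of M\"obius germs $\theta_j$ and powers $P_j$ with rational exponents. It
is of \emph{affine type} if $\theta_0,\dots,\theta_{k-1}$ are affine and all
the exponents are positive. In a normal form the last condition is automatic.

\begin{Definition}
A reduced path of height $0$ is \emph{tame} if it is of affine type. A reduced
path of height $m\ge1$ is \emph{tame} if $a_i$ is of affine type for every
$0<i<m$ such that the kinds of $(\gamma_i,\gamma_{i+1})$ are
\[
(\te,\tl),\quad(\tl,\te),\quad(\tl,\tp),\quad(\tp,\te)\quad\text{or}\quad
(\tp,\tp).
\]
\end{Definition}

For normal forms, all these notions agree with those of \cite{Pan}. Allowing
arbitrary reduced paths costs nothing in the proof.

\begin{MainTheorem}[Panazzolo]
\leavevmode
\begin{itemize}
\item[(i)] Every germ of $\Gr$ is defined by a normal form.
\item[(ii)] The only tame normal form, and indeed the only tame reduced path,
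that defines an identity germ is $[\id]$. More precisely, if $g$ is tame and
$n\ge1$, then $\varphi(g)$ is not a M\"obius germ, and it is transcendental
when $g$ has positive height.
\end{itemize}
\end{MainTheorem}

In \cite{Pan}, part (ii) is worded as the injectivity of $\varphi$ on tame
normal forms. What is established there (Corollary 3.3 and Theorem 3.6) is
injectivity in the sense of (ii), that is, triviality of the kernel. The
statement has to be read in this way. Tameness is not preserved by products and
inverses, and \emph{injectivity in the set-theoretic sense is false}.

\begin{Examples}\label{ex-counter}
All paths below have source $x=1$. The maps
\[
\mu=\tr_{1/2}\tw\tr_{-1},\qquad \nu=\tr_2\tw\tr_{-1/4},\qquad
\lambda=\tr_{i/2}\tw\tr_{i}
\]
lie in $T_1$ and satisfy
\[
\mu(z)^2-\frac14=\frac{z}{(z-1)^2},\qquad
\nu\big(\mu(z)^2\big)=z+\frac1z,\qquad
\lambda(z)=\frac{i(z-i)}{2(z+i)}.
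\]

(1) The normal forms $\nu\,\tp_2\,\mu\,\te\,\ts_2$ and
$\tr_{-2}\,\tp_2\,\nu\,\tp_2\,\mu\,\te$ have height one, so they are tame.
Both define $e^{2x}+e^{-2x}$.

(2) It does not help to require that \emph{all} the $a_i$ be of affine type.
Let $a=\tr_{-i/2}\,\tp_{1/2}\,\tr_{-1/4}\,\tp_2\,\mu$ and
$a'=\tr_{-1/4}\,\tp_2\,\lambda$. With $S=\sinh x$ we find
\[
a(e^{2x})=-\frac{i(S+i)}{2S},\qquad a'(e^x)=-\frac{S}{2(S+i)}.
\]
The product of these functions is $i/4$. So, for a suitable constant $c$, the
normal forms $\tl\,a\,\te\,\ts_2$ and $\tr_c\ts_{-1}\,\tl\,a'\,\te$ define the
same germ.
\end{Examples}

\subsection{Powers and affine maps}

In height zero, the Main Theorem contains the following statement. If $k\ge1$,
$r_1,\dots,r_k\in\cQ_{>0}\setminus\{1\}$ and $b_1,\dots,b_{k-1}\ne0$, then no
branch of
\[
z\mapsto\big(b_1+(b_2+\cdots+(b_k+z)^{r_k}\cdots)^{r_2}\big)^{r_1}
\]
is the identity. This is a theorem of Cohen \cite{Coh}. It extends the work of
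White \cite{Whi}, who answered a question of Friedman by showing that $x+1$ and
$x^p$ generate a free group for an odd prime $p$, and that of Adeleke, Glass
and Morley \cite{AGM}. See \cite{CCGS} for an application of White's theorem.

Cohen's theorem is the deepest ingredient of the Main Theorem, and \cite{Pan}
takes it as known. The natural approach is to follow the tower of radicals step
by step. One difficulty is that the tower may collapse. For instance, in
\[
\sqrt{2+\sqrt{4-(x^2-2)^2}}=\frac{x+\sqrt{4-x^2}}{\sqrt2}\qquad(0<x<2)
\]
the outer root already lies in the field generated by $x$ and the inner root.

Our proof never needs to know which steps collapse. The \emph{last} step that
enlarges the field gives an automorphism of the whole field. A relation can be
read in two directions, so it gives two such automorphisms. We show that
between any two of them there is a third (Proposition~\ref{prop-descent}). In
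the end two of them rotate the same function about different centres, which
leaves no room for branch points. As far as we know, this descent is new.

\begin{Remark}
The other ideas have known sources. The use of automorphisms of radical towers
in this problem goes back to White and Cohen. The proof of (i) is the usual
reduction of words in an HNN-extension \cite[IV.2]{LS}; it replaces the
rewriting system of \cite[Section 2]{Pan}. The plan for positive height, which
is to show that each $\gamma_i$ raises the transcendence degree, is
Panazzolo's. He carries it out with Ax's lemmas on differential forms, an
analysis of resonances and three lemmas on twisted equations. We replace these
by Proposition~\ref{prop-trans}, whose method (one commuting derivation, then
residues) is in the tradition of Kolchin \cite{Kol}, Ax \cite{Ax} and
Rosenlicht \cite{Ros}. No result of the papers just mentioned is assumed. We
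use only elementary field theory and basic facts about algebraic curves.
\end{Remark}

\subsection{Pairs of normal forms}

In view of Examples~\ref{ex-counter}, one may ask how much of a tame normal
form is determined by its germ. The following complement is proved in
Section~\ref{sec-cons}.

\begin{Theorem}\label{thm-pairs}
Let $g,g'$ be tame normal forms with $\varphi(g)=\varphi(g')$.
\begin{itemize}
\item[(i)] They have the same height, and $\gamma_i$, $\gamma_i'$ are of the
same kind for each $i$.
\item[(ii)] Let $g/g'$ be the path obtained by writing out $g\,(g')^{-1}$
after cancelling the common right end of $g$ and $g'$. If $g/g'$ is tame, then
$g=g'$.
\end{itemize}
In particular, $\varphi$ is one-to-one on the tame normal forms of height
zero, and on the normal forms whose M\"obius germs are all affine.
\end{Theorem}

\section{Formal theory in $\Gr$}

\begin{proof}[Proof of part (i) of the Main Theorem]
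Every germ of $\Gr$ is a product of M\"obius germs and germs $\te,\tl$. So it
is enough to show that $\varphi(\NF)$, which contains the identity germs, is
stable under left multiplication by these. Let $g=[g_0,h_1,\dots,g_n]$ be a
normal form. A M\"obius germ is absorbed by $g_0$.

To multiply by $h=\te$, write $g_0=\kappa\theta$ with $\kappa\in H_0$ and
$\theta\in T_0$. To multiply by $h=\tl$, do the same with $H_1$ and $T_1$.
Since $\exp(\pm z+a)=e^a(\exp z)^{\pm1}$ and
$\log(\alpha z^{\pm1})=\pm\log z+\text{const}$, in both cases
$h\kappa=\kappa'h$ for a M\"obius germ $\kappa'$. Thus $h\,\varphi(g)$ is
defined by
\[
[\kappa',h,\theta,h_1,g_1,\dots,h_n,g_n].
\]
This is a normal form unless $n\ge1$, $\theta=\id$ and
$\{h,h_1\}=\{\te,\tl\}$. In that case $hh_1$ is a translation $\tr_b$, and we
take the normal form $[\kappa'\tr_bg_1,h_2,\dots,g_n]$.
\end{proof}

\section{From normal forms to function fields}

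\subsection{Three Lemmas on function fields}

By a \emph{function field} we mean a finite extension $K$ of $\cC(t)$, that
is, the field of meromorphic functions on a compact connected Riemann surface.
For a nonconstant $u\in K$, the degree $\deg u=[K:\cC(u)]$ is the number of
poles of $u$, counted with multiplicity. Automorphisms of $K$ are always over
$\cC$, so they come from automorphisms of the surface. Hence $u$ and
$\sigma u$ have the same critical values, and if all zeros of $u$ are
multiple, then so are all zeros of $\sigma u$.

Call a nonconstant $u\in K$ an \emph{eigenfunction} of $K$ if
$\sigma u=\zeta u$ for some automorphism $\sigma$ of $K$ and some constant
$\zeta\neq1$.

\begin{Lemma}\label{lem-kummer}
Suppose that $K=F(u)$, where $\cC\subset F\subsetneq K$ and $u^N\in F$ for
some $N\ge1$. Then $u$ is an eigenfunction of $K$.
\end{Lemma}

\begin{proof}
The extension $K/F$ is Galois, since $F$ contains the roots of unity. A
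nontrivial element of its group moves $u$ and fixes $u^N$.
\end{proof}

\begin{Lemma}\label{lem-centres}
If $u$ and $v=\alpha u+\beta$, with $\alpha,\beta\in\cC^*$, are both
eigenfunctions of $K$, then $K=\cC(u)$.
\end{Lemma}

\begin{proof}
Let $B$ be the finite set of critical values of $u$ in $\cC$, and suppose that
it is not empty. We have $\zeta B=B$ for some $\zeta\ne1$, so the barycentre
of $B$ is $0$. The same argument for $v$ shows that the barycentre of
$\alpha B+\beta$ is $0$, although it equals $\beta$. So $B$ is empty. Then $u$
is a connected unramified covering over the simply connected plane $\cC$, and
$\deg u=1$.
\end{proof}

\begin{Lemma}\label{lem-poly}
Let $v\in\cC[t]$ be nonconstant and $b\in\cC^*$. Then $v$ or $v-b$ has a
simple zero.
\end{Lemma}

\begin{proof}
Let $d=\deg v$. If neither has a simple zero, each of them has at most $d/2$
distinct zeros, and these account for at least $d/2$ zeros of $v'$, counted
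with multiplicity. But $\deg v'=d-1$.
\end{proof}

\subsection{Chains and the descent}

\begin{Definition}
A \emph{chain} of length $n\ge0$ in a function field $K$ is a sequence
$u_0,v_0,u_1,v_1,\dots,u_n,v_n$ of nonconstant elements such that:
\begin{itemize}
\item[(A)] for $0\le j\le n$, we have $v_j=\alpha_ju_j+\beta_j$ with
$\alpha_j,\beta_j\in\cC^*$;
\item[(M)] for $0\le j<n$, the quotient $u_{j+1}^N/v_j^M$ is constant for some
coprime positive integers $M\ne N$, depending on $j$.
\end{itemize}
\end{Definition}

A chain read backwards is again a chain. Two functions related by (A) or (M)
have the same set of poles. In (M) we have $N\deg u_{j+1}=M\deg v_j$, and
$N\ord u_{j+1}=M\ord v_j$ at every point. As $M$ and $N$ are distinct and
coprime, it follows that
\begin{equation}\label{eq-mult}
\begin{gathered}
\text{$v_j$ and $u_{j+1}$ have different degrees,}\\
\text{and the one of larger degree has no simple zero.}
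\end{gathered}
\end{equation}

\begin{Proposition}\label{prop-descent}
The two ends $u_0,v_n$ of a chain of length $n\ge1$ in $K$ cannot both be
eigenfunctions of $K$.
\end{Proposition}

\begin{proof}
Among all counterexamples, in all function fields, take one with $n$ minimal.
Let $\sigma u_0=\zeta u_0$ and $\tau v_n=\xi v_n$ with $\zeta,\xi\ne1$, and
let $\Gamma$ be the group generated by $\sigma$ and $\tau$. The functions
$\rho u_j$, for $\rho\in\Gamma$ and $0\le j\le n$, generate over $\cC$ a
$\Gamma$-stable subfield, in which our chain is still a counterexample. So we
may assume that they generate $K$.

\smallskip
\emph{Step 1: some maximal proper subfield of $K$ contains some, but not all,
of the $u_j$.} By \eqref{eq-mult}, one of $\cC(u_0)$, $\cC(u_1)$ is a proper
subfield. Since $K$ is finite over it, it lies in a maximal proper subfield
$F$. All the fields $\rho F$, $\rho\in\Gamma$, are maximal too. Suppose that
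each of them contains either all of the $u_j$ or none. The field $F$ contains
all. If $\rho F$ contains all, then $\sigma^{\pm1}\rho F$ contains $u_0$, and
$\tau^{\pm1}\rho F$ contains $v_n$ and hence $u_n$; so these fields contain
all. Therefore every $\rho F$ contains every $u_j$. This means that $F$
contains all the generators $\rho^{-1}u_j$ of $K$, which is absurd.

\smallskip
\emph{Step 2: the chain consists of polynomials.} Let $F\supset\cC$ now denote
the subfield found in Step~1. For some $j<n$, it contains exactly one of $v_j$
and $u_{j+1}$. Reversing the chain and exchanging $\sigma,\tau$ if necessary,
we may assume that $v_j\in F$ and $u_{j+1}\notin F$. Then $K=F(u_{j+1})$ by
maximality, and $u_{j+1}$ is an eigenfunction by (M) and
Lemma~\ref{lem-kummer}. Thus both ends of the shorter chain
$u_{j+1},\dots,v_n$ are eigenfunctions. By minimality it has length zero, and
Lemma~\ref{lem-centres} gives $K=\cC(u_n)$. All terms of the original chain
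have the same poles as $u_n$, so they are polynomials in $u_n$.

\smallskip
\emph{Step 3: conclusion.} Choose $i$ with $\deg v_i$ maximal. Since
$\deg v_n=1\ne\deg v_{n-1}$, we have $i<n$. By \eqref{eq-mult}, $v_i$ has no
simple zero. If $i>0$, then by \eqref{eq-mult} neither has
$\alpha_iu_i=v_i-\beta_i$. If $i=0$, then neither has
$\sigma v_0=\zeta v_0+(1-\zeta)\beta_0$. Both cases contradict
Lemma~\ref{lem-poly}.
\end{proof}

Say that nonconstant $u,v\in K$ are \emph{additively equivalent} if $v$ is an
affine function of $u$, and \emph{multiplicatively equivalent} if $u^N/v^M$ is
constant for some positive integers $M,N$. These can be taken coprime, because
a function with a constant power is constant.

Let $\Graph(K)$ be the bipartite graph with one vertex for each additive class
and one for each multiplicative class. Its edges are the nonconstant functions
up to constant factors, and the edge $u$ joins the two classes of $u$. Then
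(A) says exactly that $u_j,v_j$ are distinct edges at the same additive
vertex, and (M) says exactly that $v_j,u_{j+1}$ are distinct edges at the same
multiplicative vertex. In this language Cohen's theorem reads as follows.

\begin{Theorem}\label{thm-forest}
The graph $\Graph(K)$ is a forest. Equivalently, a nonempty walk without
backtracking never ends at its initial vertex.
\end{Theorem}

\begin{proof}
A cycle gives a periodic sequence $(u_j,v_j)_{j\in\cZ}$ satisfying (A) and
(M). Replace $K$ by the field that these functions generate over $\cC$. By
\eqref{eq-mult}, we may shift the indices so that $\cC(u_0)\ne K$.

Adjoin $u_1,u_2,\dots$ to $\cC(u_0)$ one at a time. By periodicity we reach
$K$, and by Lemma~\ref{lem-kummer} the last $u_i$ that enlarges the field is
an eigenfunction of $K$. Adjoining $v_{-1},v_{-2},\dots$ instead, we find that
some $v_j$ is an eigenfunction of $K$. By periodicity we may take $j>i$. The
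chain $u_i,\dots,v_j$ contradicts Proposition~\ref{prop-descent}.
\end{proof}

\subsection{Algebraic paths}

Let $\Merom$ be the field of meromorphic germs at a point of
$\mathbb{P}^1(\cC)$. The germs of $\Gr$ with source at that point are
nonconstant elements of $\Merom$. Two nonzero differential forms are
\emph{proportional} if their quotient lies in $\cC$.

If $y,z\in\Merom$ are nonconstant and algebraically dependent over $\cC$, then
$dz/dy$ is the element of $\cC(y,z)$ given by implicit differentiation. So it
can be computed in $\Merom$, or on the Riemann surface of $\cC(y,z)$, or with
any derivation over $\cC$ that does not kill $y$.

\begin{Corollary}\label{cor-alg}
Let $a$ be an algebraic path \eqref{eq-alg} of affine type. Let $y\in\Gr$ be a
germ whose target is the source of $a$, and put $z=\varphi(a)\circ y$.
\begin{itemize}
\item[(i)] If $k\ge1$, then $z$ is not a M\"obius function of $y$.
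\item[(ii)] If $\theta_0,\theta_k\notin H_1$, then $dz/z$ and $dy/y$ are not
proportional.
\end{itemize}
\end{Corollary}

\begin{proof}
Consider the successive values
\[
u_0=y,\qquad v_j=\theta_{k-j}(u_j),\qquad u_{j+1}=P_{k-j}(v_j),
\]
which end with $v_k=z$. They generate a function field $K$. The exponents are
positive rationals other than $1$, so (M) holds for $0\le j<k$. The germs
$\theta_1,\dots,\theta_{k-1}$ are affine, and lie outside $H_1$ because $a$ is
reduced. So (A) holds for $0<j<k$. Moreover $z$ and $v_0$ have the same poles,
and so has $u_k$ if $k\ge1$.

(i) Otherwise $u_k$ is a M\"obius function of $v_0$. As they have the same
poles, it is an affine function. Then $v_0,u_1,\dots,v_{k-1},u_k$ is a closed
walk without backtracking in $\Graph(K)$, against Theorem~\ref{thm-forest}.

(ii) Suppose that $dz/z=r\,dy/y$. Taking residues gives $r\in\cQ^*$. If $r<0$,
replace $y$ by $1/y$ and $\theta_k$ by $\theta_k\tw$, which preserves the
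hypotheses. So we may assume that $r>0$, and then $y$ and $z$ are
multiplicatively equivalent. In particular $y$ has the same poles as
$v_0=\theta_k(y)$, so $\theta_k$ is affine. Now (A) holds for $j=0$ and $j=k$
as well, and $u_0,v_0,\dots,u_k,v_k$ is a closed walk without backtracking.
\end{proof}

\subsection{Resonances and transcendence}

A \emph{link} between nonconstant germs $z,f\in\Merom$ is an identity
\begin{equation}\label{eq-link}
\frac{df}{f^{\eps}}=\alpha\,\frac{dz}{z^{\delta}},\qquad
\alpha\in\cC^*,\quad\eps,\delta\in\{0,1\},
\end{equation}
in which either $\eps\ne\delta$, or $\eps=\delta=1$ and $\alpha\notin\cQ$.
Either side, up to a constant factor, is called the \emph{form} of the link.
The notion is symmetric in $z$ and $f$. Applying to $z$ a germ of kind $\te$,
$\tl$ or $\tp$ produces a link with $(\eps,\delta)=(1,0)$, $(0,1)$ or $(1,1)$,
respectively.

A sequence $y_0,z_0,\dots,y_m,z_m$ of nonconstant germs will be called
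\emph{nonresonant} if:
\begin{itemize}
\item $z_j$ is algebraic over $\cC(y_j)$, for $0\le j\le m$;
\item $z_{j-1}$ and $y_j$ are joined by a link, with form $\omega_j$, for
$1\le j\le m$;
\item $\omega_j$ and $\omega_{j+1}$ are not proportional, for $1\le j<m$.
\end{itemize}

\begin{Proposition}\label{prop-trans}
In a nonresonant sequence, $y_0,\dots,y_m$ are algebraically independent over
$\cC$.
\end{Proposition}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. Let $m\ge1$ and write
\[
y=y_{m-1},\qquad z=z_{m-1},\qquad f=y_m,\qquad
E=\cC(y_0,z_0,\dots,y_{m-2},z_{m-2}),
\]
with $E=\cC$ if $m=1$. By induction, $y$ and $z$ are transcendental over $E$.
Suppose that $f$ is algebraic over $E(y)$. Then $L=E(y,z,f)$ is a finite
extension of $E(y)$.

The derivation $D=d/dy_0$ of $\Merom$ has $\cC$ as its field of constants.
The links and implicit differentiation show that it preserves $E$ and $L$.
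Furthermore
\[
Dy=b\,y^\eta\qquad\text{with }b\in E,\quad\eta\in\{0,1\}.
\]
For $m\ge2$ this is the link with form $\omega_{m-1}=dy/y^\eta$. For $m=1$ we
take $b=1$ and $\eta=0$.

Let $X$ be the derivation of $L$ that vanishes on $E$ and satisfies
$Xy=y^\eta$. The derivation $XD-DX$ vanishes on $E$ and at $y$, hence on $L$.
It follows that $D(Xf/f^\eps)=X(Df/f^\eps)$, and likewise for $z$. With the
last link written as \eqref{eq-link}, we get
\[
D\Big(\frac{Xf}{f^\eps}-\alpha\frac{Xz}{z^\delta}\Big)
=X\Big(\frac{Df}{f^\eps}-\alpha\frac{Dz}{z^\delta}\Big)=0 .
\]
So $Xf/f^\eps-\alpha Xz/z^\delta$ is a constant $c\in\cC$. If $m=1$, then
$X=D$ and $c=0$.

Now regard $y,z,f$ as functions on the smooth projective curve, over an
algebraic closure $\overline E$ of $E$, whose function field is a compositum
$\overline EL$. Let $d_E$ be the differential on this curve. Since
$d_Eu=(Xu)\,d_Ey/y^\eta$ for all $u\in L$, we have
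\begin{equation}\label{eq-three}
\frac{d_Ef}{f^\eps}=\alpha\,\frac{d_Ez}{z^\delta}+c\,\frac{d_Ey}{y^\eta}.
\end{equation}
Each term is a constant multiple of an exact form $d_Eu$ or of a logarithmic
form $d_Eu/u$. We claim that $c\ne0$ and that the two terms on the right are
proportional.

\emph{Case $\eps\ne\delta$.} A nonzero exact form has a pole of order at least
two, while logarithmic forms have only simple poles. So the exact and the
logarithmic terms of \eqref{eq-three} cancel separately. The term in $z$ is
nonzero and is not of the same type as the term in $f$. Hence it cancels
against the term in $y$.

\emph{Case $\eps=\delta=1$.} Taking residues, we find
$\ord f=\alpha\ord z+c\eta\ord y$ at every point. Since $\alpha\notin\cQ$, the
equation at a zero of $z$ shows that $c\ne0$ and $\eta=1$. If the divisors of
$z$ and $y$ were linearly independent, two of the equations could be solved
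for $\alpha$ and $c$ over $\cQ$. Hence $z^N/y^M\in\overline E$ for some nonzero
integers $M,N$, and $N\,d_Ez/z=M\,d_Ey/y$.

This proves the claim. As $c\ne0$, we have $m\ge2$. As $z$ is algebraic over
$\cC(y)$, we have $d_Ez/d_Ey=dz/dy$. Therefore $\omega_m=dz/z^\delta$ and
$\omega_{m-1}=dy/y^\eta$ are proportional, a contradiction.
\end{proof}

\subsection{The proof of the Main Theorem}\label{subsec-main}

\begin{proof}[Proof of part (ii)]
Let $g$ be a tame reduced path with $n\ge1$. If its height is zero, apply
Corollary~\ref{cor-alg}(i). Suppose then that it has height $m\ge1$, and read
\eqref{eq-dec} from right to left: let $y_0$ be the identity germ at the
source of $g$, and put
\[
z_j=\varphi(a_{m-j})\circ y_j,\qquad y_{j+1}=\varphi(\gamma_{m-j})\circ z_j .
\]
It suffices to show that $y_0,z_0,\dots,y_m,z_m$ is nonresonant. Indeed,
Proposition~\ref{prop-trans} then shows that $y_m$, and with it
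$z_m=\varphi(g)$, is transcendental over $\cC(y_0)$.

Only the condition on consecutive forms needs proof. Fix $0<i<m$, and let $y$
and $z$ be the input and the output of $a_i$, which we write as in
\eqref{eq-alg}. The form of the link given by $\gamma_i$ is $dz$ if
$\gamma_i=\te$, and $dz/z$ otherwise. That of $\gamma_{i+1}$ is $dy$ if
$\gamma_{i+1}=\tl$, and $dy/y$ otherwise. There are three cases.

\emph{One form is exact and the other is logarithmic.} On the Riemann surface
of $\cC(y,z)$, exactly one of them has a nonzero residue. So they are not
proportional.

\emph{Both are exact.} The kinds are $(\te,\tl)$, so $a_i$ is of affine type.
If $dz$ and $dy$ were proportional, $z$ would be an affine function of $y$. By
Corollary~\ref{cor-alg}(i), $a_i$ would be a single affine germ. Then
$\gamma_ia_i\gamma_{i+1}$ would be a power, which the definition of
\eqref{eq-dec} excludes.

\emph{Both are logarithmic.} The kinds are $(\tl,\te)$, $(\tl,\tp)$,
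$(\tp,\te)$ or $(\tp,\tp)$, so $a_i$ is again of affine type. In $g$, each of
$\theta_0$ and $\theta_k$ has a letter $\tl$ on its left and a letter $\te$ on
its right. Since $g$ is reduced, neither lies in $H_1$, and
Corollary~\ref{cor-alg}(ii) applies.
\end{proof}

\section{Some consequences}\label{sec-cons}

\begin{proof}[Proof of Theorem~\ref{thm-pairs}]
(i) Let $y_0,\dots,z_m$ and $y_0',\dots,z'_{m'}$ be the nonresonant sequences
attached to $g$ and $g'$ in Subsection~\ref{subsec-main}. Then $y_0=y_0'$ and
$z_m=z'_{m'}$. Let $j\le\min(m,m')$ be maximal such that $y'_i$ is algebraic
over $\cC(y_i)$ for all $i\le j$. Consider the sequence of algebraically
dependent pairs, joined by links,
\[
(z'_{m'},y'_{m'}),\ \dots,\ (z'_{j+1},y'_{j+1}),\ (z'_j,z_j),\
(y_{j+1},z_{j+1}),\ \dots,\ (y_m,z_m).
\]
Its first and last terms are equal. Suppose that it has more than one pair. By
Proposition~\ref{prop-trans}, two consecutive forms are proportional, and they
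can only be those on the two sides of $(z_j',z_j)$. So $j<\min(m,m')$, and
$y_{j+1},y'_{j+1}$ satisfy an identity of the shape \eqref{eq-link}. These two
germs are algebraically independent, so the identity is a link. Deleting the
pair $(z'_j,z_j)$ now leaves a nonresonant sequence with at least two pairs
and with equal ends. This is impossible, so $m=m'=j$.

For $0\le i<m$, apply Proposition~\ref{prop-trans} to the three pairs
$(z'_{i+1},y'_{i+1})$, $(z'_i,z_i)$, $(y_{i+1},z_{i+1})$. It shows that the
two links have proportional forms. Comparing residues in $\cC(z_i,z'_i)$ and
in $\cC(y_{i+1},y'_{i+1})$, we see that they have the same $\delta$ and the
same $\eps$. So they come from germs of the same kind.

(ii) As long as $g$ and $g'$ end with the same pair $[h,\theta]$, delete it
from both. Keeping the notation for what remains, we have by definition
\[
g/g'=\big[g_0,h_1,\dots,h_n,\ g_n(g'_{n'})^{-1},\
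(h'_{n'})^{-1},\dots,(h'_1)^{-1},(g'_0)^{-1}\big].
\]
Here $\tl^{-1}$ is written as $\te$ and $\te^{-1}$ as $\tr_a\tl$, the
translation $\tr_a\in H_0$ being absorbed by the M\"obius germ on its left.
This path defines the identity. It is reduced, because a forbidden subpath
could only be centred at the junction. It would require $h_n$ and $h'_{n'}$ to
be the same letter and $g_n,g'_{n'}$ to represent the same coset, so that one
more pair could be deleted. If $g/g'$ is tame, the Main Theorem gives $n=n'=0$
and $g_0=g'_0$.

For the last assertion, note that each exponent in $g/g'$ is a quotient of two
elements of $\Omega$, so it is never a negative real number. Hence $g/g'$ is
tame as soon as its M\"obius germs are affine. This is the case if those of
$g$ and $g'$ are affine.

Finally, let $g$ and $g'$ have height zero. If one of them is a single
M\"obius germ, so is the other by the Main Theorem, and $g=g'$. Otherwise only
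their rightmost germs $\theta,\theta'$ may fail to be affine. In a function
field containing the successive values of both paths, $\theta$ and $\theta'$
have the same poles as $\varphi(g)$. So $\theta(\theta')^{-1}$ is affine, and
again all M\"obius germs of $g/g'$ are affine.
\end{proof}

\begin{Remark}
The Main Theorem, as stated here, gives at once the HNN-extension theorem of
\cite[Subsection 1.4]{Pan}, from which Panazzolo derives his answer to
Higman's question. Take a word in $\exp$, $\log$ and increasing real affine
maps which is reduced in the sense of HNN-extensions. At a large real point it
is a reduced path with affine M\"obius germs and positive exponents. So it is
tame, and it defines the identity only if it is trivial.
\end{Remark}

\end{document}
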